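\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\d}{\,\mathrm{d}}

\title[MSD of long-range $q$-SOS chains]{Sharp growth of the mean squared displacement of long-range $q$-SOS chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The long-range $q$-SOS chain is an interface model in which two heights at distance $r$ interact through $r^{-\alpha}|h_i-h_j|^q$. We determine the order of its mean squared displacement (MSD) for every $q\in(0,2)$, every $\alpha\neq2$ and every temperature, for both integer and real heights. Over $N$ sites, the MSD is bounded if $\alpha<2$, of order $N^{2(\alpha-2)/q}$ if $2<\alpha<2+q/2$, of order $N/(\log N)^{2/q}$ if $\alpha=2+q/2$, and of order $N$ beyond. This answers a question of Coquille, Dario and Le Ny, who had proved the lower bounds. We also obtain stretched exponential tails at these scales, and we show that the subdiffusive scaling limits are not Gaussian. For $\alpha=2$, the MSD is at most of order $(\log N)^{2/q}$, and this order is attained at high temperature when $q\ge1$. The proof dominates the chain by a Gaussian chain whose memory kernel depends on the MSD itself, and closes the resulting inequality by Abelian Fourier analysis.
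\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional interface with short-range elasticity fluctuates like a random walk. When distant parts of the interface also interact, its increments acquire memory, and the fluctuations can be much smaller. A basic model of this effect is the long-range $q$-SOS (solid-on-solid) chain \cite{CELR,CDL}. It gives a height function $h$ on $\Z$ the weight $e^{-\Hc(h)}$, where
\begin{equation}\label{eq:H}
\Hc(h)=\beta\sum_{i<j}\frac{|h_i-h_j|^q}{|i-j|^\alpha}.
\end{equation}
In \eqref{eq:H}, $\beta>0$ is the inverse temperature, $\alpha>1$ is the range exponent, and $q>0$ describes how the energy of a step grows with its size. The case $q=1$ is the SOS model, and $q=2$ is the discrete Gaussian chain.

Let $\E_N$ denote expectation when $h$ vanishes outside $\{-N,\dots,N\}$. Then $h_0$ is the displacement of the interface from the boundary to the center, and we call $\E_Nh_0^2$ the \emph{mean squared displacement} (MSD). The chain is \emph{localized} if the MSD stays bounded, \emph{subdiffusive} if it grows like a power of $N$ smaller than one, and \emph{diffusive} if it grows like $N$. We write $f\asymp g$ when $f/g$ lies between two positive constants.

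For $q=2$, the study of these regimes goes back to Kjaer and Hilhorst \cite{KH} and to Fr\"ohlich and Zegarlinski \cite{FZ}. Garban \cite{G} obtained fractional Gaussian scaling limits at high temperature, and Coquille, Dario and Le Ny \cite{CDL} established the order of the MSD at all temperatures for $\alpha\ne2$. A disordered version is treated in \cite{CDFL}.

Much less is known for $q<2$. In \cite[Theorem 1.5]{CDL}, the MSD is bounded from below by a function that equals $N^{2(\alpha-2)/q}$ for $2<\alpha<2+q/2$. The upper bound in that paper is $N^{\min\{2\alpha/q-2,\,1\}}$ for $\alpha>q$, and localization is proved only for $\alpha<q$. For the SOS model with $3/2\le\alpha<2$, for instance, these results place the MSD anywhere between $1$ and $N$. The authors leave the true exponent as an open question \cite[Remark 1.6]{CDL}, and suggest that their lower bound is the right one. In particular, they expect that
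\begin{equation}\label{eq:conj}
\E_Nh_0^2\asymp N^{2(\alpha-2)/q}\qquad\text{if }\ 2<\alpha<2+q/2.
\end{equation}
To our knowledge, their bounds have not been improved since.

More generally, non-quadratic interactions are often studied by writing them as mixtures of quadratic ones. This is done for gradient fields in \cite{BiS,BrS}, and for the polaron in \cite{MV,BMSV}, where the mixing variable is a point process of springs. Sellke \cite{S} combined such mixtures with correlation inequalities to prove localization on graphs, and \cite{CDL} builds on his method. We use the same representation. The difficulty for long-range chains is that a single long edge is typically far too weak to matter. The stiffness comes from the rare strong ones, and how rare these are depends on the fluctuations one is trying to estimate.

Our approach takes its analytic idea from a different subject. For the generalized Langevin equation, Didier and Nguyen \cite{DN}, following \cite{MN}, convert the tail of a memory kernel $K$ into the behavior of its cosine transform near the origin, and then into the growth of the MSD. In their critical case $K(t)\asymp1/t$, the transform at frequency $\omega$ behaves like $\int_0^{1/\omega}K$, and the MSD is of order $t/\log t$. Their equation is linear, so the kernel is given in advance. We apply the same scheme to an unknown kernel. If heights at distance $r$ differ by about $w(r)^{1/2}$, then the edge joining them should act like a spring of stiffness
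\begin{equation}\label{eq:eff}
a(r)=r^{-\alpha}w(r)^{q/2-1}.
\end{equation}
This is the self-consistent harmonic approximation of physics. We prove that it gives a true upper bound on any finite graph (Theorem \ref{thm:comp}).

Our first set of results settles the question of \cite{CDL}. We prove \eqref{eq:conj}, localization for all $\alpha<2$, and the exact logarithmic correction at the critical exponent $\alpha=2+q/2$ (Theorem \ref{thm:upper} and Corollary \ref{cor:sharp}). The bounds hold for all moments.

Our second set of results shows two ways in which the chain differs from the Gaussian one. Its subdiffusive scaling limits are never Gaussian (Theorem \ref{thm:limit}). At $\alpha=2$ and high temperature, its MSD grows faster than $\log N$ (Theorem \ref{thm:marginal}).

The paper proceeds as follows. Section \ref{sec:results} states the results, and Section \ref{sec:fourier} contains the Fourier analysis. Section \ref{sec:comp} proves the comparison principle. Section \ref{sec:msd} combines the two, Section \ref{sec:marginal} treats $\alpha=2$ from below, and Section \ref{sec:conclusion} lists what remains open.

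\section{Assumptions and main results}\label{sec:results}

Let $\mathbb S$ be either $\Z$ or $\R$. For a finite set $\Lambda\subset\Z$, let $\Pb_\Lambda$ be the probability measure on functions $h:\Z\to\mathbb S$ vanishing outside $\Lambda$ whose density is proportional to $e^{-\Hc}$. The reference measure on $\mathbb S^\Lambda$ is counting measure or Lebesgue measure. We write $\Pb_N$ when $\Lambda=\{-N,\dots,N\}$, and $\|\cdot\|_p$ for $L^p$ norms of random variables. Set $\ell(t)=1+\log t$ for $t\ge1$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $q\in(0,2)$, $\beta>0$ and $\alpha>1$. The function $w$ on $[1,\infty)$ is defined according to the regime.
\begin{enumerate}[(I)]
\item Localized regime, $1<\alpha<2$: $w(t)=1$.
\item Marginal regime, $\alpha=2$: $w(t)=\ell(t)^{2/q}$.
\item Subdiffusive regime, $2<\alpha<2+q/2$: $w(t)=t^{2(\alpha-2)/q}$.
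\item Critical regime, $\alpha=2+q/2$: $w(t)=t/\ell(t)^{2/q}$.
\item Diffusive regime, $\alpha>2+q/2$: $w(t)=t$.
\end{enumerate}
\end{assumption}

The first result bounds every increment, uniformly in the volume.

\begin{theorem}\label{thm:upper}
There are constants $C,c>0$, depending only on $\alpha$ and $q$, such that for every finite $\Lambda$, all $i\ne j$ and all $p\ge1$,
\begin{equation}\label{eq:moments}
\|h_i-h_j\|_{2p}^2\le C\,(p/\beta)^{2/q}\,w(|i-j|).
\end{equation}
Moreover, for all $u>0$,
\begin{equation}\label{eq:tails}
\Pb_\Lambda\big(|h_i-h_j|\ge u\,w(|i-j|)^{1/2}\big)\le Ce^{-c\beta u^q}.
\end{equation}
\end{theorem}

We quote one result from the literature on this model. By \cite[Theorem 1.5 and Remark 1.6]{CDL}, for $\mathbb S=\Z$ or $\R$ and every $\alpha\neq2$, there is $c=c(\alpha,q,\beta)>0$ such that
\begin{equation}\label{eq:CDL}
\E_Nh_0^2\ge c\,w(N),\qquad N\ge2.
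\end{equation}
(That paper sums over ordered pairs, which changes $\beta$ by a factor $2$.) Since $h_0=h_0-h_{N+1}$ under $\Pb_N$, we obtain the following.

\begin{corollary}\label{cor:sharp}
For every $q\in(0,2)$, $\beta>0$ and $\alpha\ne2$, the integer-valued and the real-valued chains satisfy
\[
\E_Nh_0^2\asymp
\begin{cases}
1,&1<\alpha<2,\\
N^{2(\alpha-2)/q},&2<\alpha<2+q/2,\\
N/(\log N)^{2/q},&\alpha=2+q/2,\\
N,&\alpha>2+q/2.
\end{cases}
\]
\end{corollary}

We next consider whole paths. Under $\Pb_N$, let $X_N$ be the piecewise linear function on $[-1,1]$ with $X_N(i/N)=w(N)^{-1/2}h_i$.

\begin{theorem}\label{thm:limit}
Suppose that $\alpha>2$, and let $H=\min\{(\alpha-2)/q,1/2\}$.

\noindent(a) For each $\gamma\in(0,H)$, the laws of $X_N$ are tight in $C^\gamma[-1,1]$. Every limit point $X$ has $\E X(0)^2>0$, and $\E_N\max_i|h_i|\asymp w(N)^{1/2}$.

\noindent(b) In regime (III), every limit point satisfies $\E X(0)^4>3(\E X(0)^2)^2$. In particular, $X$ is not Gaussian.
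\end{theorem}

For $\alpha=2$, the lower bound in \cite{CDL} is a constant. We prove delocalization at high temperature.

\begin{theorem}\label{thm:marginal}
Suppose that $\alpha=2$. There is $\beta_0=\beta_0(q)>0$ such that, if $\mathbb S=\Z$ and $\beta\le\beta_0$, or if $\mathbb S=\R$ and $\beta$ is arbitrary, then
\[
c\,(\log N)^{2/\max\{1,q\}}\le\E_Nh_0^2\le C(\log N)^{2/q},\qquad N\ge2,
\]
with $c,C>0$ depending on $q$ and $\beta$. Hence $\E_Nh_0^2\asymp(\log N)^{2/q}$ for $1\le q<2$.
\end{theorem}

The method also gives a localization criterion in every dimension.

\begin{theorem}\label{thm:transient}
Let $J:\Z^d\setminus\{0\}\to[0,\infty)$ be symmetric and summable. Put $\widehat J(\omega)=\sum_zJ(z)(1-\cos z\cdot\omega)$, and suppose that
\[
G:=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\mathrm d\omega}{\widehat J(\omega)}<\infty.
\]
For the energy $\beta\sum_{\{i,j\}}J(i-j)|h_i-h_j|^q$, with zero heights outside any finite $\Lambda\subset\Z^d$, we have $\E h_0^2\le C(q)(G/\beta)^{2/q}$.
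\end{theorem}

\begin{remark}
The condition $G<\infty$ says that the random walk with jump rates $J$ is transient. It holds for $J(z)=|z|^{-\alpha}$ in the plane when $2<\alpha<4$.
\end{remark}

\section{Abelian Fourier analysis of the effective memory}\label{sec:fourier}

From now on we write $s=q/2\in(0,1)$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

Let $a(r)\ge0$, $r\ge1$, be summable, with $a(1)>0$. For finitely supported $h$, Parseval's identity gives
\[
\sum_{i<j}a(j-i)(h_i-h_j)^2=\frac1{2\pi}\int_{-\pi}^\pi\widehat a(\omega)|\widehat h(\omega)|^2\d\omega,
\qquad\widehat a(\omega)=2\sum_{r\ge1}a(r)(1-\cos r\omega).
\]
By Fourier inversion and the Cauchy--Schwarz inequality, for every integer $t\ge1$,
\begin{equation}\label{eq:CS}
(h_k-h_{k+t})^2\le\Mc_a(t)\sum_{i<j}a(j-i)(h_i-h_j)^2,
\qquad\Mc_a(t)=\frac1\pi\int_0^\pi\frac{2(1-\cos t\omega)}{\widehat a(\omega)}\d\omega.
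\end{equation}
The function $\Mc_a$ is the spectral expression for the MSD of a Gaussian chain. When $\sum_r r\,a(r)<\infty$, the energy of that chain, written in terms of its increments, has the memory kernel $K(t)=\sum_{r>|t|}(r-|t|)a(r)$. The role of $\int_0^uK$ in \cite{DN} is played here by
\[
\sigma(u)=\sum_{r=1}^ur^2a(r).
\]

\begin{lemma}[Abelian bound]\label{lem:abel}
For every integer $t\ge1$, we have $\Mc_a(t)\le4\sum_{u=1}^t1/\sigma(u)$.
\end{lemma}

\begin{proof}
Since $2(1-\cos y)\ge4y^2/\pi^2$ for $|y|\le\pi$,
\[
\widehat a(\omega)\ge\frac4{\pi^2}\,\omega^2\sigma(u),\qquad0<\omega\le\pi/u.
\]
On the interval $(\pi/(u+1),\pi/u]$, where $1\le u<t$, bound the numerator in \eqref{eq:CS} by $4$. This interval contributes at most $1/\sigma(u)$ to $\Mc_a(t)$. On $(0,\pi/t]$, bound the numerator by $t^2\omega^2$. This interval contributes at most $\pi^2t/(4\sigma(t))$. Finally, $t/\sigma(t)\le\sum_{u\le t}1/\sigma(u)$ because $\sigma$ is nondecreasing, and $1+\pi^2/4<4$.
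\end{proof}

We now check that the function $w$ of Assumption \ref{ass} reproduces itself under \eqref{eq:eff}.

\begin{proposition}[Self-consistency]\label{prop:self}
Let $a(r)=r^{-\alpha}w(r)^{s-1}$. Then $\Mc_a(t)\le C(\alpha,q)\,w(t)$ for all integers $t\ge1$.
\end{proposition}

\begin{proof}
Since $\inf w>0$, the sequence $a$ is summable. We use two elementary estimates:
\[
\sum_{r\le u}r^{b-1}\ell(r)^k\asymp u^b\ell(u)^k\quad(b>0,\ k\in\R),
\qquad\sum_{r\le u}r^{-1}\ell(r)^{k-1}\asymp\ell(u)^k\quad(k>0).
\]
In regime (III), put $2H=(\alpha-2)/s\in(0,1)$. The orders of magnitude are then as follows.
\[
\begin{array}{c|c|c|c}
\text{regime}&r^2a(r)&\sigma(u)&\sum_{u\le t}1/\sigma(u)\\[2pt]\hline
\text{(I)}&r^{2-\alpha}&u^{3-\alpha}&1\\
\text{(II)}&\ell(r)^{1-1/s}&u\,\ell(u)^{1-1/s}&\ell(t)^{1/s}\\
\text{(III)}&r^{-2H}&u^{1-2H}&t^{2H}\\
\text{(IV)}&r^{-1}\ell(r)^{1/s-1}&\ell(u)^{1/s}&t\,\ell(t)^{-1/s}\\
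\text{(V)}&r^{1+s-\alpha}&1&t
\end{array}
\]
The last column is $w(t)$, so Lemma \ref{lem:abel} finishes the proof.
\end{proof}

\begin{remark}
In regime (IV), the effective memory kernel is $K(t)\asymp t^{-1}(\log t)^{2/q-1}$. Setting $q=2$ gives the kernel $1/t$ and the growth $t/\log t$ found in \cite{DN}.
\end{remark}

\section{Gaussian representation and a comparison principle}\label{sec:comp}

This section does not use the geometry of $\Z$. Let $\Lambda$ be a finite set. Let $(x_e)_{e\in E}$ be a countable family of nonzero linear forms on $\R^\Lambda$ that spans the dual space and contains only finitely many distinct forms. Given summable weights $J_e>0$, let $\Pb$ be the probability measure on $\mathbb S^\Lambda$ with density proportional to
\[
\exp\Big(-\sum_eJ_e|x_e(h)|^q\Big).
\]
For positive summable weights $a=(a_e)$ and a linear form $f$, define the effective resistance
\[
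\Rc_a(f)=\sup_{h\in\R^\Lambda\setminus\{0\}}\frac{f(h)^2}{\sum_ea_ex_e(h)^2}.
\]

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $(w_e)$ satisfy $\inf_ew_e>0$, and put $a_e=J_ew_e^{s-1}$. Suppose that, for some $B<\infty$,
\[
\Rc_a(x_e)\le Bw_e\qquad\text{for all }e\in E.
\]
Then, for every linear form $f$ and every $p\ge1$,
\[
\|f\|_{2p}^2\le(3p/s)^{1/s}B^{1/s-1}\,\Rc_a(f).
\]
\end{theorem}

We first set up the Gaussian representation. Merging edges that have the same form, and adding their weights, does not change $\Pb$. So until the proof of Theorem \ref{thm:comp}, we take $E$ finite.

Under an auxiliary expectation $\mathbf E$, let the $\xi_e>0$ be independent stable variables with $\mathbf Ee^{-u\xi_e}=e^{-J_eu^s}$. Put $Q_\xi(h)=\sum_e\xi_ex_e(h)^2$. Then $\mathbf Ee^{-Q_\xi(h)}$ is the weight of $h$ under $\Pb$. We may therefore extend $\Pb$ to a joint law of $(h,\xi)$ with the following description. Given $\xi$, the field $h$ has density $e^{-Q_\xi}/Z(\xi)$, where $Z(\xi)$ is the normalizing constant. The law of $\xi$ is given by
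\[
\E F(\xi)=\mathbf E[Z(\xi)F(\xi)]/\mathbf EZ(\xi).
\]

We identify quadratic forms with matrices and linear forms with vectors. Fix a linear form $f\neq0$ and define the random variables
\[
R_f=\langle f,Q_\xi^{-1}f\rangle=\Rc_\xi(f),\qquad R_e=R_{x_e},\qquad C_e=\langle f,Q_\xi^{-1}x_e\rangle.
\]
Each $\xi_e$ has all negative moments, because $\mathbf E\xi_e^{-k}=\Gamma(k)^{-1}\int_0^\infty u^{k-1}e^{-J_eu^s}\d u$. Both $R_f$ and $Z(\xi)$ are bounded by polynomials in $1/\min_e\xi_e$. Hence $\E R_f^p<\infty$ for every $p\geq1$.

Let $\xi+\lambda1_e$ be the vector obtained by adding $\lambda>0$ to $\xi_e$. The next lemma is the only place in this section where integer heights need separate attention. Its first part is the classical Gaussian domination bound, see \cite{FP}.

\begin{lemma}\label{lem:gauss}
For $p\ge1$ and $\lambda>0$,
\[
\|f\|_{2p}^2\le2p\,\|R_f\|_p,\qquad\frac{Z(\xi+\lambda1_e)}{Z(\xi)}\ge(1+\lambda R_e)^{-1/2}.
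\]
\end{lemma}

\begin{proof}
For a positive definite $Q$ and $y\in\R^\Lambda$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{h\in\Z^\Lambda}e^{-Q(h-y)}=\frac{\pi^{|\Lambda|/2}}{\sqrt{\det Q}}\sum_{k\in\Z^\Lambda}e^{-\pi^2\langle k,Q^{-1}k\rangle}\cos(2\pi\langle k,y\rangle).
\end{equation}
For $\mathbb S=\R$, the corresponding integral equals the term $k=0$. In both cases the expression is largest at $y=0$. Completing the square, we get $\E[e^{tf}\mid\xi]\le e^{t^2R_f/4}$. Thus $\Pb(|f|>u\mid\xi)\le2e^{-u^2/R_f}$, and
\[
\E[|f|^{2p}\mid\xi]\le2\Gamma(p+1)R_f^p\le(2pR_f)^p.
\]
This proves the first bound. For the second, take $y=0$ in \eqref{eq:poisson}. Adding $\lambda x_e^2$ to $Q_\xi$ multiplies the determinant by $1+\lambda R_e$, and it does not decrease any term of the sum over $k$.
\end{proof}

The main step is to compute the average energy of the harmonic function $Q_\xi^{-1}f$ by adding one spring at a time.

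\begin{proposition}\label{prop:thomson}
Let $p\ge1$, $\kappa=s(3p)^{s-1}$ and $b_e=J_e\|R_e\|_p^{s-1}$. Then
\[
\|R_f\|_p\le\kappa^{-1}\Rc_b(f).
\]
\end{proposition}

\begin{proof}
Let $c_s=s/\Gamma(1-s)$. For every measurable $F\ge0$,
\[
\mathbf E[\xi_eF(\xi)]=c_sJ_e\int_0^\infty\lambda^{-s}\,\mathbf EF(\xi+\lambda1_e)\d\lambda.
\]
This is the Mecke formula for a stable law. To check it, note that by independence it suffices to take $F=e^{-u\xi_e}$, for which both sides equal $sJ_eu^{s-1}e^{-J_eu^s}$. Apply the formula to $ZF$ and use Lemma \ref{lem:gauss}. This gives
\begin{equation}\label{eq:mecke}
\E[\xi_eF(\xi)]\ge c_sJ_e\int_0^\infty\lambda^{-s}\,\E\big[(1+\lambda R_e)^{-1/2}F(\xi+\lambda1_e)\big]\d\lambda.
\end{equation}

By the Sherman--Morrison formula and the inequality $C_e^2\le R_fR_e$,
\[
C_e(\xi+\lambda1_e)=\frac{C_e}{1+\lambda R_e},\qquad
R_f(\xi+\lambda1_e)=R_f-\frac{\lambda C_e^2}{1+\lambda R_e}\ge\frac{R_f}{1+\lambda R_e}.
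\]
Moreover, $R_f=Q_\xi(Q_\xi^{-1}f)=\sum_e\xi_eC_e^2$. We apply \eqref{eq:mecke} with $F=C_e^2R_f^{p-1}$ and sum over $e$:
\[
\E R_f^p\ge\sum_ec_sJ_e\,\E\Big[C_e^2R_f^{p-1}\int_0^\infty\lambda^{-s}(1+\lambda R_e)^{-p-3/2}\d\lambda\Big].
\]
Since $1+y\le e^y$ and $p+3/2\le3p$, the inner integral is at least $\Gamma(1-s)(3pR_e)^{s-1}$. Therefore
\begin{equation}\label{eq:energy}
\E R_f^p\ge\kappa\sum_eJ_e\,\E\big[R_f^{p-1}R_e^{s-1}C_e^2\big].
\end{equation}

Now let $(\theta_e)$ be deterministic real numbers with $f=\sum_e\theta_ex_e$. Then $R_f=\sum_e\theta_eC_e$. By the Cauchy--Schwarz inequality, \eqref{eq:energy} and H\"older's inequality,
\begin{align*}
(\E R_f^p)^2=\Big(\sum_e\theta_e\E[R_f^{p-1}C_e]\Big)^2
&\le\sum_eJ_e\E\big[R_f^{p-1}R_e^{s-1}C_e^2\big]\cdot\sum_e\frac{\theta_e^2}{J_e}\E\big[R_f^{p-1}R_e^{1-s}\big]\\
&\le\kappa^{-1}\,\E R_f^p\cdot\|R_f\|_p^{p-1}\sum_e\frac{\theta_e^2}{J_e}\|R_e\|_p^{1-s}.
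\end{align*}
All moments are finite, so we may divide and obtain $\|R_f\|_p\le\kappa^{-1}\sum_e\theta_e^2/b_e$. Finally, choose $\theta_e=b_e\langle x_e,Q_b^{-1}f\rangle$, where $Q_b=\sum_eb_ex_e^2$. Then $\sum_e\theta_ex_e=f$ and $\sum_e\theta_e^2/b_e=\Rc_b(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Edges with the same form have the same $R_e$. So merging them does not change $\Rc_b$, and Proposition \ref{prop:thomson} holds for the original countable family. Put
\[
A=\sup_e\|R_e\|_p/w_e.
\]
There are finitely many distinct forms and $\inf_ew_e>0$, so $0<A<\infty$. Since $s<1$, we have $b_e\ge A^{s-1}a_e$. Proposition \ref{prop:thomson} then gives, for every $f$,
\begin{equation}\label{eq:close}
\|R_f\|_p\le\kappa^{-1}A^{1-s}\Rc_a(f).
\end{equation}
Take $f=x_e$, divide by $w_e$ and take the supremum over $e$. We find $A\le\kappa^{-1}A^{1-s}B$, that is, $A\le(B/\kappa)^{1/s}$. Substituting this in \eqref{eq:close} yields $\|R_f\|_p\le\kappa^{-1/s}B^{1/s-1}\Rc_a(f)$. The result follows from Lemma \ref{lem:gauss}, because $2p\,\kappa^{-1/s}\le(3p/s)^{1/s}$.
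\end{proof}

\section{Asymptotics of the MSD and of the rescaled paths}\label{sec:msd}

We can now prove the upper bounds. The argument has three steps.

\smallskip
\noindent\textbf{step 1}: the trial function $w$ determines the effective couplings \eqref{eq:eff};

\noindent\textbf{step 2}: the behavior of their Fourier transform near the origin bounds the MSD of the associated Gaussian chain by a multiple of $w$;

\noindent\textbf{step 3}: the comparison principle transfers this bound to the $q$-SOS chain.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $E$ be the set of pairs $e=\{i,j\}$ that meet $\Lambda$. Put $x_e(h)=h_i-h_j$, $J_e=\beta|i-j|^{-\alpha}$ and $w_e=w(|i-j|)$. This family satisfies the hypotheses of Section \ref{sec:comp}. The weights $J_ew_e^{s-1}$ are $\beta$ times the couplings in Proposition \ref{prop:self}. By that proposition and \eqref{eq:CS},
\[
\Rc_a(h_i-h_j)\le C\beta^{-1}w(|i-j|).
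\]
Theorem \ref{thm:comp} therefore applies with $B=C/\beta$, and gives \eqref{eq:moments}.

Write \eqref{eq:moments} as $\|h_i-h_j\|_{2p}\le C_0(p/\beta)^{1/q}w(|i-j|)^{1/2}$, and put $p=\beta(u/(eC_0))^q$, where $e$ is now Euler's number. If $p\ge1$, Markov's inequality bounds the probability in \eqref{eq:tails} by $e^{-2p}$. If $p<1$, the probability is trivially at most $e^{2-2p}$. This proves \eqref{eq:tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
Take as edges the pairs that meet $\Lambda$ and have $J(i-j)>0$. Let $J_e=\beta J(i-j)$ and $w_e=1$. As in \eqref{eq:CS}, every finitely supported $h$ satisfies
\[
h_k^2\le G\sum_{\{i,j\}}J(i-j)(h_i-h_j)^2,\qquad k\in\Z^d.
\]
So the forms span the dual space, $\Rc_a(h_0)\le G/\beta$, and $\Rc_a(x_e)\le4G/\beta$. Apply Theorem \ref{thm:comp} with $B=4G/\beta$ and $p=1$.
\end{proof}

For Theorem \ref{thm:limit}(b), we need a lower bound on fourth moments. Call a function of $h$ a \emph{Gaussian mixture} if it equals $\int e^{-Q(h)}\nu(\mathrm dQ)$ for a positive measure $\nu$ on positive definite quadratic forms. For lattice Gaussians, the following inequality and its proof are due to Regev and Stephens-Davidowitz \cite{RS}.

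\begin{lemma}\label{lem:kurt}
If the density of a probability measure on $\mathbb S^\Lambda$ is a Gaussian mixture, then $\E f^4\ge3(\E f^2)^2$ for every linear form $f$.
\end{lemma}

\begin{proof}
By Jensen's inequality, it suffices to treat a density proportional to $e^{-Q}$. For $\mathbb S=\R$ there is equality. For $\mathbb S=\Z$, let $h,h'$ be independent copies, and put $u=h+h'$ and $v=h-h'$. The pair $(u,v)$ ranges over pairs in a common coset of $2\Z^\Lambda$, with weight $e^{-Q(u)/2-Q(v)/2}$. Given the coset, $u$ and $v$ are thus independent and have the same law. Hence
\[
2\E f^4-2(\E f^2)^2=\E[f(u)^2f(v)^2]\ge(\E f(u)^2)^2=4(\E f^2)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(a) Fix $\gamma'\in(\gamma,H)$. For $1\le r\le2N$, we have $w(r)/w(N)\le C(r/N)^{2\gamma'}$. By \eqref{eq:moments} and linear interpolation, for every $p\geq1$ and uniformly in $N$,
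\[
\|X_N(0)\|_{2p}\le C(p),\qquad\|X_N(t)-X_N(t')\|_{2p}\le C(p)|t-t'|^{\gamma'}.
\]
Kolmogorov's criterion bounds every moment of the $C^{\gamma''}$ norm of $X_N$, uniformly in $N$, for $\gamma''\in(\gamma,\gamma')$. This gives tightness in $C^\gamma$, the upper bound on $\E_N\max_i|h_i|$, and convergence of moments along convergent subsequences. By \eqref{eq:CDL}, every limit point has $\E X(0)^2>0$. The lower bound on the maximum follows from \eqref{eq:CDL}, \eqref{eq:moments} and the inequality $\E|h_0|\ge(\E h_0^2)^{3/2}(\E h_0^4)^{-1/2}$.

(b) Fix $\delta\in(0,1/2)$ and let $N\ge4$. For $|i|\le\delta N$, the edges from $i$ to the sites $N<j\le2N$ contribute at least $J_*|h_i|^q$ to $\Hc$, where $J_*=\beta3^{-\alpha}N^{1-\alpha}$. Recall that
\[
|x|^q=c_s\int_0^\infty(1-e^{-\lambda x^2})\lambda^{-1-s}\d\lambda.
\]
We single out the springs with $\lambda\in I_N=[1/w(N),2/w(N)]$, and set
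\[
Y_N=J_*c_s\sum_{|i|\le\delta N}\int_{I_N}e^{-\lambda h_i^2}\lambda^{-1-s}\d\lambda=\frac1N\sum_{|i|\le\delta N}g\big(X_N(i/N)\big).
\]
Here $g(x)=\beta3^{-\alpha}c_s\int_1^2e^{-\lambda x^2}\lambda^{-1-s}\d\lambda$, and we have used $w(N)^s=N^{\alpha-2}$.

Up to an additive constant, $\Hc+Y_N$ is obtained from $\Hc$ by deleting the range $I_N$ from the integrals that represent the terms $J_*|h_i|^q$. Each modified term is still the Laplace exponent of a subordinator, evaluated at $h_i^2$. So $e^{-\Hc-Y_N}$ is a Gaussian mixture. Its forms are positive definite, because the nearest-neighbor edges are untouched. Expanding $e^{Y_N}-1$ in powers of $Y_N$ shows that $e^{-\Hc-Y_N}(e^{Y_N}-1)$ is a Gaussian mixture too. Consequently,
\[
\Pb_N=\tau\Pb'+(1-\tau)\Pb'',\qquad\tau=\E_Ne^{-Y_N}\in(0,1),
\]
where $\Pb'=\tau^{-1}e^{-Y_N}\Pb_N$, and Lemma \ref{lem:kurt} applies to both $\Pb'$ and $\Pb''$.

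Let $v'$ and $v''$ be the second moments of $X_N(0)$ under these two measures. Then $\Cov(X_N(0)^2,e^{-Y_N})=\tau(1-\tau)(v'-v'')$, and so
\[
\E_NX_N(0)^4-3(\E_NX_N(0)^2)^2\ge3\tau(1-\tau)(v'-v'')^2\ge12\Cov\big(X_N(0)^2,e^{-Y_N}\big)^2.
\]
Passing to a limit point $X$, we obtain
\begin{equation}\label{eq:kurt}
\E X(0)^4-3(\E X(0)^2)^2\ge12\Cov\big(X(0)^2,e^{-Y^\delta}\big)^2,\qquad Y^\delta=\int_{-\delta}^\delta g(X(t))\d t.
\end{equation}

Suppose that the left-hand side of \eqref{eq:kurt} vanishes. Then the covariance is zero for every $\delta$. Since $X$ is continuous, $(1-e^{-Y^\delta})/(2\delta)\to g(X(0))$ boundedly as $\delta\to0$. Hence $\Cov(X(0)^2,g(X(0)))=0$. As $g(x)$ is strictly decreasing in $x^2$, this forces $X(0)^2$ to be constant, and the constant is positive by (a). The left-hand side of \eqref{eq:kurt} is then negative, a contradiction.
\end{proof}

\section{Lower bounds for the MSD in the marginal regime}\label{sec:marginal}

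In this section $\alpha=2$. We shift the chain by the indicator of a random interval and estimate the $\chi^2$ distance between the shifted and the original laws, in the manner of Chapman and Robbins \cite{CR}. The cost of the shift is small when the increments are spread out, which again leads to a self-consistent inequality.

For $R\ge1$, define
\[
m(R)=\sup\Pb_\Lambda(z\le h_i-h_j<z+1).
\]
The supremum is over $z\in\R$, finite sets $\Lambda$, and sites $i,j$ such that $|i-j|>R$ and $\Lambda$ contains every site within distance $R$ of $i$. Also let
\[
D(z)=|z+2|^q-2|z+1|^q+|z|^q,\qquad\eta=\min\{1,2-q\},\qquad\beta_0=\frac1{16\sup_{z\in\R}|D(z)|}.
\]
We have $|D(z)|\le C(1+|z|)^{q-2}$, and $D$ has compact support when $q=1$. It follows that
\begin{equation}\label{eq:D}
\sup_z\Pb(z\le Y<z+1)\le m\le1\quad\Longrightarrow\quad\E|D(Y)|\le Cm^\eta.
\end{equation}
For $q\le1$, this is seen by summing over unit intervals. For $q>1$, sum over the unit intervals in $[-1/m,1/m]$, and use $|D|\le Cm^{2-q}$ elsewhere.

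\begin{proposition}\label{prop:rec}
If $\beta\le\beta_0$ and $R\ge16$, then
\[
m(R)^2\le\frac{C(q)}{\ell(R)}\Big(m(R^{1/4})^\eta+R^{-1/8}\Big).
\]
\end{proposition}

\begin{proof}
Take $\Lambda,i,j,z$ as in the definition of $m(R)$, with $i=0$ by translation. Let $I$ be the set of integers in $[R^{1/2},R/2]$, and put $L=\sum_{x\in I}1/x\ge c\,\ell(R)$. For $x\in I$, let $v_x$ be the indicator of $\{-x,\dots,x\}$, and define
\[
W_x(h)=e^{\Hc(h)-\Hc(h-v_x)},\qquad W=\frac1L\sum_{x\in I}\frac{W_x}x.
\]
Translation by $v_x$ preserves the reference measure, so $\E[W_xF(h)]=\E F(h+v_x)$ for bounded $F$. In particular, $\E W=1$. Each $v_x$ increases $h_0-h_j$ by exactly one. Therefore
\begin{equation}\label{eq:tv}
\Pb_\Lambda(z\le h_0-h_j<z+1)=\E\big[(W-1)1_{\{h_0-h_j\ge z+1\}}\big]\le(\Var W)^{1/2}.
\end{equation}

Let $x\le y$. The change of variable $h\mapsto h+v_x+v_y$ gives $\E[W_xW_y]=\E e^{T}$, where
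\[
T=\Hc(h+v_x+v_y)-\Hc(h+v_x)-\Hc(h+v_y)+\Hc(h)=\beta\sum_{|k|\le x}\ \sum_{|l|>y}\frac{D(h_k-h_l)}{(k-l)^2}.
\]
Indeed, only the edges that cross the boundaries of both intervals contribute. Put $\rho=(y+x+2)/(y-x+1)$. Then
\[
\sum_{|k|\le x}\ \sum_{|l|>y}\frac1{(k-l)^2}\le4\sum_{n=y-x+1}^{y+x+1}\frac1n\le8\log\rho.
\]
By the choice of $\beta_0$, we have $|T|\le\frac12\log\rho$. Hence
\begin{equation}\label{eq:crude}
\E e^T-1\le\rho^{1/2},\qquad\E e^T-1\le\rho^{1/2}\,\E|T|.
\end{equation}
If $y-x\ge R^{1/4}$, every edge in $T$ has length greater than $R^{1/4}$, and $\Lambda$ contains all sites within distance $R^{1/4}$ of its endpoint $k$. In this case, \eqref{eq:D} gives
\begin{equation}\label{eq:fine}
\E e^T-1\le C\,m(R^{1/4})^\eta\,\rho^{1/2}\log\rho.
\end{equation}

Fix $y\in I$. For $x\le y/2$, we have $\rho-1\le6x/y$. For $y/2<x\le y$, we have $\rho\le4y/(y-x+1)$. These two bounds imply
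\[
\sum_{1\le x\le y}\frac{\rho^{1/2}\log\rho}x\le C,\qquad
\sum_{y-R^{1/4}<x\le y}\frac{\rho^{1/2}}x\le Cy^{-1/2}R^{1/8}\le CR^{-1/8}.
\]
We use \eqref{eq:fine} when $y-x\ge R^{1/4}$ and the first bound in \eqref{eq:crude} otherwise. This yields
\[
\Var W=\frac1{L^2}\sum_{x,y\in I}\frac{\E[W_xW_y]-1}{xy}\le\frac CL\Big(m(R^{1/4})^\eta+R^{-1/8}\Big).
\]
Together with \eqref{eq:tv}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
The upper bound is contained in Theorem \ref{thm:upper}. For $\mathbb S=\R$, changing $\beta$ only multiplies $h$ by a constant. So in both cases we may assume $\beta\le\beta_0$.

Let $b=1/(2-\eta)=1/\max\{1,q\}$ and $u(R)=m(R)\ell(R)^b$. Since $2b-1=b\eta$ and $\ell(R^{1/4})\ge\ell(R)/4$, Proposition \ref{prop:rec} gives
\[
u(R)^2\le C_1\big(u(R^{1/4})^\eta+1\big)\le C_1\big(u(R^{1/4})+2\big),\qquad R\ge16.
\]
Choose $A\ge\ell(16)^b$ with $A^2\ge C_1(A+2)$. Then $u\le A$ on $[1,16]$, and by induction $u\le A$ on $[1,16^{4^k}]$ for every $k$. Thus $m(N)\le A\,\ell(N)^{-b}$.

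Take $i=0$ and $j=N+1$ in the definition of $m(N)$. Under $\Pb_N$, the height $h_0$ lies in any given unit interval with probability at most $A\,\ell(N)^{-b}$. Hence $\Pb_N(|h_0|\ge c\,\ell(N)^b)\ge1/2$ for all large $N$. The lower bound follows, after adjusting $c$ for the finitely many remaining values of $N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the order of the MSD of the long-range $q$-SOS chain for all $q\in(0,2)$, all temperatures and all $\alpha\ne2$. At $\alpha=2$, the fluctuation exponent is zero. This answers the question raised in \cite{CDL}. The proof carries the passage from memory kernel to MSD in \cite{DN} over to a nonlinear model. It closes because the effective kernel depends on the MSD through the power $q/2-1$, whose absolute value is less than one.

Several finer questions are not settled here. At $\alpha=2$, our two bounds have different powers of $\log N$ when $q<1$. We expect the upper one to be sharp at high temperature. We also expect the integer-valued chain to be localized at low temperature, as it is for $q=2$ \cite{FZ}, but we do not prove this.

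We have not shown that the scaling limit is unique. In the subdiffusive regime, it should be a non-Gaussian process with roughness exponent $(\alpha-2)/q$. In the critical regime, it should be a Brownian bridge, with a variance given by the self-consistent approximation. Finally, for $q>2$ the weight $e^{-|x|^q}$ is not a Gaussian mixture, so a different argument is needed.

\begin{thebibliography}{99}

\bibitem{BMSV} R.~Bazaes, C.~Mukherjee, M.~Sellke and S.~R.~S.~Varadhan, Effective mass of the Fr\"ohlich polaron and the Landau--Pekar--Spohn conjecture, arXiv:2307.13058.

\bibitem{BiS} M.~Biskup and H.~Spohn, Scaling limit for a class of gradient fields with nonconvex potentials, \emph{Ann. Probab.} 39 (2011).

\bibitem{BrS} D.~Brydges and T.~Spencer, Fluctuation estimates for sub-quadratic gradient field actions, \emph{J. Math. Phys.} 53 (2012).

\bibitem{CDFL} C.~Chalhoub, P.~Dario, C.~Faipeur and A.~Le~Ny, Delocalisation and scaling limit for the disordered long-range Discrete Gaussian Chain, arXiv:2609.18786.

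\bibitem{CR} D.~G.~Chapman and H.~Robbins, Minimum variance estimation without regularity assumptions, \emph{Ann. Math. Statist.} 22 (1951).

\bibitem{CDL} L.~Coquille, P.~Dario and A.~Le~Ny, Quantitative delocalisation for the Gaussian and $q$-SOS long-range chains, arXiv:2412.15782.

\bibitem{CELR} L.~Coquille, A.~C.~D.~van~Enter, A.~Le~Ny and W.~M.~Ruszel, Absence of shift-invariant Gibbs states (delocalisation) for one-dimensional $\Z$-valued fields with long-range interactions, arXiv:2401.17722.

\bibitem{DN} G.~Didier and H.~D.~Nguyen, Asymptotic analysis of the mean squared displacement under fractional memory kernels, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{FP} J.~Fr\"ohlich and Y.~M.~Park, Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems, \emph{Comm. Math. Phys.} 59 (1978).

\bibitem{FZ} J.~Fr\"ohlich and B.~Zegarlinski, The phase transition in the discrete Gaussian chain with $1/r^2$ interaction energy, \emph{J. Stat. Phys.} 63 (1991).

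\bibitem{G} C.~Garban, Invisibility of the integers for the discrete Gaussian chain via a Caffarelli--Silvestre extension of the discrete fractional Laplacian, arXiv:2312.04536.

\bibitem{KH} K.~H.~Kjaer and H.~J.~Hilhorst, The discrete Gaussian chain with $1/r^n$ interactions: exact results, \emph{J. Stat. Phys.} 28 (1982).

\bibitem{MN} S.~A.~McKinley and H.~D.~Nguyen, Anomalous diffusion and the generalized Langevin equation, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan, Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{S} M.~Sellke, Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality, arXiv:2402.18737.

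\end{thebibliography}

\end{document}
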